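\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{innerass}{Assumption}
\newenvironment{assumption}[1]
  {\renewcommand\theinnerass{#1}\innerass}{\endinnerass}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\hb}{\widehat b}
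\newcommand{\hf}{\widehat f}
\newcommand{\tb}{\widetilde b}
\newcommand{\hY}{\widehat Y}
\newcommand{\dm}[1]{\frac{\delta #1}{\delta m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1:}}

\title{A short proof of the central limit theorem for mean field games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delarue, Lacker and Ramanan showed that the empirical measure of an $n$-player
closed-loop Nash equilibrium fluctuates around its mean field limit according
to a linear stochastic PDE, provided the master equation has a smooth solution.
We give a short, self-contained proof of this functional central limit theorem,
common noise included. The Nash system is close in total variation to a
McKean--Vlasov particle system. Once the common noise is frozen, the
fluctuation field of that system is exactly the image, under one continuous
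map, of its empirical measure and a martingale. The theorem then follows from
the continuous mapping theorem, and the contraction that defines the map also
shows that the limiting equation is well posed. No moment bound, tightness
argument or energy estimate for the fluctuation field is needed, and the
hypotheses are weaker than the original ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textit{Large games and their fluctuations.}
A mean field game (MFG), in the sense of \cite{LL,HMC}, is meant to approximate
a symmetric stochastic differential game with many players. For closed-loop
equilibria, Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} justified this
approximation when the master equation has a smooth solution: the empirical
measure $m^n_{\bm X_t}$ of the equilibrium states converges to the MFG
equilibrium $\mu_t$. Delarue, Lacker and Ramanan \cite{DLR} found the next
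order. Their central limit theorem (CLT) says that
\[
S^n_t=\sqrt n\,(m^n_{\bm X_t}-\mu_t)
\]
converges in law, as a continuous process in a weighted Sobolev space of
negative order, to the unique solution of a linear stochastic PDE (SPDE).

\smallskip
\textit{Main result.}
We give a new proof of that theorem, \cite[Theorem 3.2]{DLR}, which we restate
as Theorem \ref{th:main}. The topology, the limit and the class of Hamiltonians
are those of \cite{DLR}, apart from a centering term that must be restored in
the initial covariance (Remark \ref{rem:cov}). The proof uses no result of
\cite{DLR} and no existing fluctuation theorem for particle systems.

\smallskip
\textit{Strategy of proof.}
The original proof follows the Hilbertian method of \cite{FM,KX}. It bounds the
moments of the fluctuation field, proves tightness, identifies the limit
points, and proves uniqueness for the SPDE by an energy estimate. The moment
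bounds rest on a coupling at rate $n^{-1/2}$, which in turn rests on a fourth
moment estimate for nonlinear functionals of an empirical measure. Our proof
replaces this chain by three observations.
\begin{enumerate}[(1)]
\item One Lyapunov inequality, covering both Lipschitz and quadratic
Hamiltonians, compares the drift of the Nash system with that of a
McKean--Vlasov particle system. By Girsanov's theorem the two systems are then
close in total variation, so they obey the same limit theorems.
\item Fix the path of the common noise and subtract it from all particles. The
translated fluctuation field $\eta^n$ solves, with no remainder, an equation
\begin{equation}\label{eq:intro}
\eta^n_t=z^n_t+\int_0^t(L+K_{s,m^n_s})^*\eta^n_s\,ds .
\end{equation}
Here $L$ is a constant coefficient elliptic operator, $K_{s,m}$ has order one,
$m^n$ is the translated empirical measure, and $z^n$ is a martingale. The heat
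semigroup gains one derivative at the integrable cost $t^{-1/2}$. Hence
\eqref{eq:intro} can be solved by a contraction, and $\eta^n=\Gamma(m^n,z^n)$
for a continuous map $\Gamma$ that does not depend on $n$.
\item The flow $m^n$ converges, at a rate that we never need, and $z^n$ is
asymptotically a normalized sum of i.i.d.\ martingales. The continuous mapping
theorem gives the CLT, and $\Gamma$ also gives existence and uniqueness for the
SPDE.
\end{enumerate}
The changes of variables in (2) are checked on Fourier modes, where they reduce
to computations with scalar processes.

\smallskip
\textit{Earlier work.}
The comparison of the Nash system with the master equation is due to
\cite{CDLL}. Its extension to quadratic Hamiltonians by a hyperbolic cosine
comes from \cite[Chapter 6]{CD} and \cite{DLR}. Section \ref{se:estimates}
merges and shortens these arguments. Entropy and Girsanov arguments have been
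applied in this setting in \cite{AL,BK}, and we claim no novelty for their use.
Removing the common noise by translation is pointed out in
\cite[Section 3.2]{DLR}, and is used by Autran \cite{Au} for jump noise on the
torus. The linearization behind \eqref{eq:intro} also appears in \cite{DLR},
where it serves to prove tightness.

Writing a fluctuation process as a continuous function of its noise is
classical in finite dimensions \cite[Chapter 11]{EK}. Semigroup formulations
have been used for reaction--diffusion fluctuations \cite{Ko} and for the mean
field law of large numbers \cite{BC}. For McKean--Vlasov fluctuations, Tanaka's
pathwise method \cite{Ta,CDFM,Ch} and the Wasserstein calculus of \cite{JT} are
alternatives to the Hilbertian method, but they concern observables of the
empirical measure rather than the Sobolev-valued process. The recent functional
CLTs of \cite{SY,Au} still go through tightness, identification and uniqueness.
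Our contribution is to solve \eqref{eq:intro} continuously in the pair
$(m^n,z^n)$, which makes that scheme unnecessary.

\smallskip
\textit{Required assumptions.}
As in \cite{DLR}, classical solutions of the Nash system and of the master
equation are assumed to exist. The remaining hypotheses become lighter. We need
no second derivative of the drift in the measure, and $2\lambda$ moments of the
initial law instead of more than $12\lambda$, where
$\lambda=\lfloor d/2\rfloor+1$. Any integer Sobolev index $k\ge\lambda+2$ is
allowed. This range also appears in \cite{SY}, for pairwise interactions.

\smallskip
\textit{Organization of the paper.}
Section \ref{se:setting} describes the model and the assumptions, and Section
\ref{se:statement} states the theorem. Section \ref{se:estimates} reduces it to
a particle system, and Section \ref{se:proof} completes the proof. Appendix
\ref{ap:der} contains a computation with derivatives on Wasserstein space.

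\section{Nash systems and the master equation}\label{se:setting}

\subsection{Notation}
We write $\cP^p$ for the probability measures on $\R^d$ with a finite $p$th
moment, and equip $\cP^1$ with the Wasserstein distance $\cW_1$. For
$\bm x\in(\R^d)^n$, let $m^n_{\bm x}=\frac1n\sum_i\delta_{x_i}$. The space
$C^j_b$ consists of the functions on $\R^d$ whose derivatives of order $0$ to
$j$ are bounded and continuous. Translations of measures and distributions are
defined by $\la\tau_x\varrho,\phi\ra=\la\varrho,\phi(\cdot+x)\ra$. Throughout,
$T<\infty$ is fixed and
\[
\lambda=\lfloor d/2\rfloor+1,\qquad k\text{ is an integer with }k\ge\lambda+2 .
\]

We work with independent Wiener processes $W$ in $\R^{d_0}$ and
$B^1,B^2,\ldots$ in $\R^d$, and with i.i.d.\ initial states
$X^1_0,X^2_0,\ldots$ of law $\mu_0$, independent of these. All filtrations
satisfy the usual conditions. For given matrices $\sigma\in\R^{d\times d}$ and
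$\sigma_0\in\R^{d\times d_0}$, set $\Sigma=\sigma\sigma^\top$ and
$\Sigma_0=\sigma_0\sigma_0^\top$.

\subsection{Derivatives on Wasserstein space}
The derivative of $V:\cP^1\to\R$, if it exists, is the continuous function
$\dm V(m,v)$, of at most linear growth in $v$ uniformly for $m$ in compact
sets, such that $\int\dm V(m,v)\,m(dv)=0$ and
\begin{equation}\label{eq:flat}
V(m')-V(m)=\int_0^1\!\!\int_{\R^d}\dm V\bigl(rm'+(1-r)m,v\bigr)\,(m'-m)(dv)\,dr .
\end{equation}
We put $D_mV=D_v\dm V$ and $D_m^2V(m,v,v')=D_m[D_mV(\cdot,v)](m,v')$.

\subsection{The $n$-player game}
Player $i$ chooses a feedback control $\alpha^i$ with values in a Polish space
$A$. Her state and her cost are
\[
dX^i_t=b(X^i_t,m^n_{\bm X_t},\alpha^i_t)\,dt+\sigma\,dB^i_t+\sigma_0\,dW_t,
\qquad
\E\Bigl[\int_0^Tf(X^i_t,m^n_{\bm X_t},\alpha^i_t)\,dt+g(X^i_T,m^n_{\bm X_T})\Bigr].
\]
Suppose that $\widehat\alpha(x,m,y)$ minimizes
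$a\mapsto b(x,m,a)\cdot y+f(x,m,a)$. Let $\hb(x,m,y)$ and $\hf(x,m,y)$ be the
values of $b$ and $f$ at this minimizer, so that the Hamiltonian is
$H=\hb\cdot y+\hf$. For $\bm y\in(\R^d)^n$, define
\[
\cL^{\bm y}=\partial_t+\sum_{j}\hb(x_j,m^n_{\bm x},y_j)\cdot D_{x_j}
+\frac12\sum_j\Tr[\Sigma D^2_{x_j,x_j}]
+\frac12\sum_{j,j'}\Tr[\Sigma_0D^2_{x_j,x_{j'}}].
\]
The \emph{Nash system} for the functions $v^{n,i}(t,\bm x)$, $i=1,\ldots,n$, is
\begin{equation}\label{eq:nash}
\cL^{\bm p}v^{n,i}+\hf(x_i,m^n_{\bm x},p_i)=0,\qquad
p_j:=D_{x_j}v^{n,j}(t,\bm x),\qquad v^{n,i}(T,\bm x)=g(x_i,m^n_{\bm x}).
\end{equation}
The equilibrium states $\bm X=(X^1,\ldots,X^n)$ solve
\begin{equation}\label{eq:X}
dX^i_t=\hb\bigl(X^i_t,m^n_{\bm X_t},D_{x_i}v^{n,i}(t,\bm X_t)\bigr)\,dt
+\sigma\,dB^i_t+\sigma_0\,dW_t .
\end{equation}

\subsection{The master equation}
For a function $U(t,x,m)$ on $[0,T]\times\R^d\times\cP^1$, set
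\[
\tb(t,x,m)=\hb\bigl(x,m,D_xU(t,x,m)\bigr).
\]
The \emph{master equation} requires $U(T,\cdot,\cdot)=g$ and
\begin{equation}\label{eq:master}
\begin{split}
0={}&\partial_tU+H(x,m,D_xU)+\tfrac12\Tr[(\Sigma+\Sigma_0)D_x^2U]
+\int\tb(t,v,m)\cdot D_mU(v)\,m(dv)\\
&+\int\Tr\bigl[\tfrac12(\Sigma+\Sigma_0)D_vD_mU(v)+\Sigma_0D_xD_mU(v)\bigr]\,m(dv)\\
&+\tfrac12\iint\Tr[\Sigma_0D_m^2U(v,v')]\,m(dv)\,m(dv'),
\end{split}
\end{equation}
where the arguments $(t,x,m)$ of $U$ are suppressed. The MFG equilibrium $\mu$
is defined by
\begin{equation}\label{eq:mu}
d\cX_t=\tb(t,\cX_t,\mu_t)\,dt+\sigma\,dB^1_t+\sigma_0\,dW_t,\qquad
\cX_0=X^1_0,\qquad\mu_t=\Law(\cX_t\,|\,W).
\end{equation}

\subsection{Assumptions}
We keep the labels of \cite{DLR}. Continuity in $m$ always refers to $\cW_1$.

\begin{assumption}{A}\leavevmode
\begin{enumerate}[(1)]
\item The minimizer $\widehat\alpha$ exists, and $\hb$ is Lipschitz in $(x,m,y)$.
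\item The matrix $\sigma$ is invertible.
\item $\mu_0\in\cP^{2\lambda}$.
\item For each $n$, the system \eqref{eq:nash} has a $C^{1,2}$ solution such
that $|v^{n,i}|\le C_n(1+|\bm x|^2)$ and $|D_{x_j}v^{n,i}|\le C_n(1+|\bm x|)$.
\item Equation \eqref{eq:master} has a classical solution $U$, and all the
derivatives that appear in it are continuous. The functions $D_xU$, $D_mU$,
$D_xD_mU$ and $D_m^2U$ are bounded, and $D_xU$ is Lipschitz in $(x,m)$,
uniformly in $t$.
\end{enumerate}
\end{assumption}

The drift in \eqref{eq:X} is then locally Lipschitz with linear growth, and
$\tb$ is Lipschitz in $(x,m)$. So \eqref{eq:X} and \eqref{eq:mu} have unique
strong solutions, and $\mu$ is continuous and adapted to $W$; see
\cite[Section 2.1]{CD}. We also need one of the following two conditions.

\begin{assumption}{B}
For some constant $C$, we have $|\hf(x,m,y)-\hf(x,m,y')|\le C|y-y'|$.
\end{assumption}

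\begin{assumption}{B$'$}
For some constant $C$, we have $|U|\le C$, $|v^{n,i}|\le C$ for all $n$ and
$i$, and $|\hf(x,m,y)-\hf(x,m,y')|\le C(1+|y|+|y'|)|y-y'|$.
\end{assumption}

\section{Statement of the main result}\label{se:statement}

\subsection{The limiting equation}
For $j\ge0$, let $\cH^j$ be the completion of $C_c^\infty(\R^d)$ for the norm
\[
\|\phi\|_j^2=\sum_{|\bm\alpha|\le j}\int_{\R^d}
\frac{|D^{\bm\alpha}\phi(x)|^2}{1+|x|^{2\lambda}}\,dx ,
\]
and let $(\cH^{-j},\|\cdot\|_{-j})$ be its dual. These are the spaces
$\cH^{\pm j,\lambda}$ of \cite{DLR}. Define
\[
\cA_t\phi(x)=\tb(t,x,\mu_t)\cdot D\phi(x)+\tfrac12\Tr[(\Sigma+\Sigma_0)D^2\phi(x)]
+\int D\phi(y)\cdot\dm\tb(t,y,\mu_t,x)\,\mu_t(dy).
\]
Let $\theta_0$ be a centered Gaussian element of $\cH^{-k}$. Let $\xi$ be,
given $W$, a continuous centered Gaussian process in $\cH^{-k}$. We take
$\theta_0$ independent of $(W,\xi)$, and prescribe the covariances
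\begin{align}
\E[\theta_0(\phi)\theta_0(\psi)]
&=\la\mu_0,\phi\psi\ra-\la\mu_0,\phi\ra\la\mu_0,\psi\ra,\label{eq:theta}\\
\E[\xi_t(\phi)\xi_s(\psi)\,|\,W]
&=\int_0^{s\wedge t}\la\mu_r,\Sigma D\phi\cdot D\psi\ra\,dr.\label{eq:xi}
\end{align}
Both have finite trace by \eqref{eq:trace} below, so such a pair exists on an
extension of the probability space. The limiting SPDE is
\begin{equation}\label{eq:spde}
d\la S_t,\phi\ra=\la S_t,\cA_t\phi\ra\,dt+\la S_t,\sigma_0^\top D\phi\ra\cdot dW_t
+d\xi_t(\phi),\qquad S_0=\theta_0 .
\end{equation}
A \emph{solution} is a continuous $\cH^{-k}$-valued process that is adapted to
some filtration in which $W$ is a Wiener process, and that satisfies
\eqref{eq:spde} almost surely for each $\phi\in\cH^{k+2}$.

\subsection{Smoothness assumptions and the central limit theorem}

\begin{assumption}{C}\leavevmode
\begin{enumerate}[(1)]
\item The function $\hb$ is bounded on $\{|y|\le R\}$, uniformly in $(x,m)$,
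for each $R$.
\item The derivatives of order $1$ to $k$ of $\hb$ in $(x,y)$, and of $D_xU$ in
$x$, are bounded and jointly continuous.
\item The functions $\delta\hb/\delta m$ and $\delta(D_xU)/\delta m$ exist, and
their derivatives of order $0$ to $k$ in $v$ are bounded and jointly
continuous.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{th:main}
Suppose that Assumptions A and C hold, together with B or B$'$.
\begin{enumerate}[(i)]
\item Equation \eqref{eq:spde} has exactly one solution $S$, up to
indistinguishability. It is adapted to the filtration generated by
$(\theta_0,W,\xi)$, and $\E\sup_t\|S_t\|_{-k}^2<\infty$.
\item Let $S^n_t=\sqrt n(m^n_{\bm X_t}-\mu_t)$. Then $(W,S^n)$ converges in law
to $(W,S)$ in $C([0,T];\R^{d_0})\times C([0,T];\cH^{-k})$.
\end{enumerate}
\end{theorem}

For $k=2\lambda+2$, the hypotheses of \cite[Theorem 3.2]{DLR} imply ours, so
Theorem \ref{th:main} contains that result. Conditions C(4) and C(5) of
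\cite{DLR} are not needed.

\begin{remark}\label{rem:cov}
The April 2018 version of \cite{DLR} prints \eqref{eq:theta} without its second
term. That term cannot be omitted: the constant $1$ belongs to $\cH^k$, and
$\la S^n_0,1\ra=0$. Formula \eqref{eq:theta} is the one given by the classical
CLT, which is what the proof in \cite{DLR} invokes at time zero.
\end{remark}

\section{Main estimates}\label{se:estimates}

In this section we replace $\bm X$ by the particle system
\begin{equation}\label{eq:Xbar}
d\overline X^i_t=\tb(t,\overline X^i_t,m^n_{\overline{\bm X}_t})\,dt
+\sigma\,dB^i_t+\sigma_0\,dW_t,\qquad\overline X^i_0=X^i_0 .
\end{equation}
We assume A and either B or B$'$. Constants do not depend on $n$ unless they
carry a subscript $n$.

\subsection{A preliminary computation}
Set $u^i(t,\bm x)=U(t,x_i,m^n_{\bm x})$ and $q_i=D_xU(t,x_i,m^n_{\bm x})$. The
following observation of \cite{CDLL} is proved in Appendix \ref{ap:der}.

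\begin{lemma}\label{le:almost}
The function $u^i$ is $C^{1,2}$, and
\[
|D_{x_j}u^i-\mathbf 1_{\{i=j\}}q_i|\le C/n,\qquad
|\cL^{\bm q}u^i+\hf(x_i,m^n_{\bm x},q_i)|\le C/n .
\]
\end{lemma}

\subsection{Comparison of the drifts}

\begin{proposition}\label{pr:drift}
We have $\E\int_0^T\sum_{i=1}^n|p_i-q_i|^2(t,\bm X_t)\,dt\le C/n$.
\end{proposition}

\begin{proof}
Put $w^i=v^{n,i}-u^i$, $\epsilon_i=|D_{x_i}w^i|$ and
$\bar\epsilon=\frac1n\sum_j\epsilon_j$. By Lemma \ref{le:almost},
$|p_i-q_i|\le\epsilon_i+C/n$, so it suffices to prove the bound for
$\epsilon_i$. Omitting the argument $m^n_{\bm x}$, we get from \eqref{eq:nash}
and Lemma \ref{le:almost} that
\[
\cL^{\bm p}w^i=\hf(x_i,q_i)-\hf(x_i,p_i)
-\sum_j\bigl(\hb(x_j,p_j)-\hb(x_j,q_j)\bigr)\cdot D_{x_j}u^i+O(1/n).
\]
Now $\hb$ is Lipschitz, $q_i$ and $D_{x_i}u^i$ are bounded, and
$|D_{x_j}u^i|\le C/n$ for $j\ne i$. Therefore
\begin{equation}\label{eq:Lw}
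|\cL^{\bm p}w^i|\le\kappa\epsilon_i^2+C(\epsilon_i+\bar\epsilon+1/n),
\end{equation}
where $\kappa=0$ under B, and $\kappa$ is a constant under B$'$.

Let $2c>0$ be the smallest eigenvalue of $\Sigma$. Under B, take
$\Phi(r)=r^2/(2c)$. Under B$'$, where the $w^i$ are uniformly bounded, take
$\Phi(r)=\cosh(\gamma r)-1$ with $\gamma>0$ and $c\gamma^2-\kappa\gamma\ge1$.
In both cases $\Phi\ge0$, $\Phi(0)=0$, and on the range of the $w^i$,
\[
c\Phi''-\kappa|\Phi'|\ge1,\qquad|\Phi'|^2\le C\Phi .
\]
Let $V=\sum_i\Phi(w^i)$. The chain rule gives
$\cL^{\bm p}\Phi(w^i)\ge\Phi'(w^i)\cL^{\bm p}w^i+c\Phi''(w^i)\epsilon_i^2$.
Using \eqref{eq:Lw}, Young's inequality and
$n\bar\epsilon^2\le\sum_i\epsilon_i^2$, we find a constant $C_0$ such that
\[
\cL^{\bm p}V\ge\sum_i\epsilon_i^2
-C\sum_i|\Phi'(w^i)|\Bigl(\epsilon_i+\bar\epsilon+\frac1n\Bigr)
\ge\frac12\sum_i\epsilon_i^2-C_0V-\frac1n .
\]
Apply It\^o's formula to $e^{C_0t}V(t,\bm X_t)$, conditionally on $\bm X_0$ and
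up to the exit time of $\bm X$ from a large ball. We may let the radius tend to
infinity, because $V\le C_n(1+|\bm x|^4)$ and, the drift having linear growth,
$\E[\sup_t|\bm X_t|^4\,|\,\bm X_0]<\infty$. Since $V(T,\cdot)=0$ and $V\ge0$,
we obtain
\[
\E\int_0^Te^{C_0t}\Bigl(\frac12\sum_i\epsilon_i^2(t,\bm X_t)-\frac1n\Bigr)dt\le0 .
\qedhere
\]
\end{proof}

\subsection{Comparison of the laws}

\begin{corollary}\label{co:tv}
The total variation distance between $\Law(W,\bm X)$ and
$\Law(W,\overline{\bm X})$ tends to $0$ as $n\to\infty$.
\end{corollary}

\begin{proof}
Equation \eqref{eq:Xbar} has a Lipschitz drift and additive noise, so it can be
solved path by path: $(W,\overline{\bm X})=\Psi(\bm X_0,W,\bm B)$ for a
continuous map $\Psi$. Define $h^i_t$ by evaluating
$\sigma^{-1}[\hb(x_i,m^n_{\bm x},p_i)-\hb(x_i,m^n_{\bm x},q_i)]$ at
$(t,\bm X_t)$. Then
\[
(W,\bm X)=\Psi\Bigl(\bm X_0,W,\bm B+\int_0^\cdot\bm h_t\,dt\Bigr),
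\qquad\E\int_0^T|\bm h_t|^2dt\le\frac Cn ,
\]
by Proposition \ref{pr:drift}. Fix $\varepsilon>0$, and let $\bm h^\varepsilon$
be $\bm h$ set to zero once $\int_0^t|\bm h_s|^2ds$ reaches $\varepsilon$. The
density $Z=\exp(-\int_0^T\bm h^\varepsilon\cdot d\bm B
-\frac12\int_0^T|\bm h^\varepsilon|^2dt)$ satisfies $\E Z=1$ and
$\E Z^2\le e^\varepsilon$. By Girsanov's theorem, the law of
$(\bm X_0,W,\bm B+\int_0^\cdot\bm h^\varepsilon dt)$ under $Z\,d\PP$ is that of
$(\bm X_0,W,\bm B)$ under $\PP$. The distance in question is thus at most
\[
\PP\Bigl(\int_0^T|\bm h_t|^2dt\ge\varepsilon\Bigr)+\E|Z-1|
\le\frac C{n\varepsilon}+\sqrt{e^\varepsilon-1}.
\]
Let $n\to\infty$, and then $\varepsilon\to0$.
\end{proof}

\section{Proof of the central limit theorem}\label{se:proof}

\subsection{The weighted spaces}
Let $\delta'_x$ denote the $d$-tuple of distributions $\phi\mapsto D\phi(x)$.
Put $L=\frac12\Tr[\Sigma D^2]$ and $P_t\phi=\E[\phi(\cdot+\sigma B^1_t)]$. For
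$\ell\in\R^d$, let $e_\ell(x)=e^{\mathrm i\ell\cdot x}$. Pairings with $e_\ell$
are defined by complex linearity. A set is \emph{total} if its span is dense.

\begin{lemma}\label{le:spaces}
Let $j\ge\lambda+1$.
\begin{enumerate}[(i)]
\item The inclusion $C^j_b\subset\cH^j$ and the product
$C^j_b\times\cH^j\to\cH^j$ are bounded, and
$\|\phi(\cdot+x)\|_j\le C(1+|x|)^\lambda\|\phi\|_j$.
\item The maps $x\mapsto\delta_x$ and $x\mapsto\delta_x'$ are continuous in
$\cH^{-j}$, with norms at most $C(1+|x|)^\lambda$.
\item The Dirac masses are total in $\cH^{-j}$, and the real and imaginary
parts of the $e_\ell$ are total in $\cH^j$.
\item The map $(x,\varrho)\mapsto\tau_x\varrho$ is continuous from
$\R^d\times\cH^{-j}$ to $\cH^{-j}$.
\item For $0<t\le T$, we have $\|P_t\phi\|_{j+1}\le Ct^{-1/2}\|\phi\|_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By cutoff and mollification, $\cH^j$ contains every function whose weak
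derivatives make $\|\phi\|_j$ finite. Now use $2\lambda>d$, Leibniz's rule, and
$1+|y+x|^{2\lambda}\le C(1+|x|)^{2\lambda}(1+|y|^{2\lambda})$.

(ii) Since $j-1>d/2$, the Sobolev embedding on the unit ball bounds a H\"older
norm of $\phi$ and of $D\phi$ on that ball by $C\|\phi\|_j$. Translate, using
(i).

(iii) A function annihilated by all Dirac masses is zero, and $\cH^j$ is
reflexive. For the second claim, each $\phi\in C_c^\infty$ is a Fourier
integral $\int\widehat\phi(\ell)e_\ell\,d\ell$. This integral converges in
$\cH^j$, because $\|e_\ell\|_j\le C(1+|\ell|)^j$.

(iv) The operators $\tau_x$ are locally bounded by (i), so it is enough to
check continuity in $x$ on a total set. Use $\tau_x\delta_y=\delta_{x+y}$.

(v) Gaussian integration by parts gives
$\sigma^\top DP_t\phi=t^{-1}\E[\phi(\cdot+\sigma B^1_t)B^1_t]$. Apply (i) to
this formula and to the definition of $P_t\phi$.
\end{proof}

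\subsection{A deterministic linear equation}
We first treat systems without common noise. Let
$\beta:[0,T]\times\R^d\times\cP^1\to\R^d$ have the following regularity.
\begin{enumerate}
\item[(R)] The functions $\beta$ and $\dm\beta$ are jointly continuous, and
$\beta$ is Lipschitz in $(x,m)$, uniformly in $t$. The families
$\beta(t,\cdot,m)$ and $\dm\beta(t,x,m,\cdot)$ are bounded in $C^k_b$.
\end{enumerate}
In this subsection and the next, constants depend on $\beta$ only through the
bounds in (R). Consider the $n$-particle system and the i.i.d.\ solutions of
the Lipschitz McKean--Vlasov equation \cite{Sz}, both started from the $X^i_0$:
\begin{align}
dY^i_t&=\beta(t,Y^i_t,m^n_t)\,dt+\sigma\,dB^i_t,& m^n_t&=m^n_{\bm Y_t},\label{eq:Y}\\
d\hY^i_t&=\beta(t,\hY^i_t,\nu_t)\,dt+\sigma\,dB^i_t,&\nu_t&=\Law(\hY^i_t).\label{eq:Yhat}
\end{align}
Since $\beta$ is bounded, for all $n$ and $t$ we have
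\begin{equation}\label{eq:dom}
|Y^1_t|\vee|\hY^1_t|\le|X^1_0|+T\|\beta\|_\infty+\sup_s|\sigma B^1_s|\in L^{2\lambda}(\PP).
\end{equation}
In particular, $t\mapsto\nu_t=\E\delta_{\hY^1_t}$ is continuous in $\cP^1$ and
in $\cH^{-k}$. For $m\in\cP^1$, define
\begin{equation}\label{eq:K}
K_{t,m}\phi(v)=\beta(t,v,m)\cdot D\phi(v)
+\int_0^1\E\Bigl[\dm\beta\bigl(t,\hY^1_t,rm+(1-r)\nu_t,v\bigr)\cdot D\phi(\hY^1_t)\Bigr]dr .
\end{equation}
By \eqref{eq:flat}, for $\phi\in C_c^\infty$ we have the exact identity
\begin{equation}\label{eq:exact}
\la m,\beta(t,\cdot,m)\cdot D\phi\ra-\la\nu_t,\beta(t,\cdot,\nu_t)\cdot D\phi\ra
=\la m-\nu_t,K_{t,m}\phi\ra .
\end{equation}

\begin{proposition}\label{pr:linear}
For $m\in C([0,T];\cP^1)$ and $z\in C([0,T];\cH^{-(k-1)})$, there is exactly
one $\eta=\Gamma(m,z)\in C([0,T];\cH^{-k})$ such that
\begin{equation}\label{eq:linear}
\la\eta_t,\phi\ra=\la z_t,\phi\ra+\int_0^t\la\eta_s,(L+K_{s,m_s})\phi\ra\,ds,
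\qquad t\in[0,T],\ \phi\in\cH^{k+2}.
\end{equation}
The map $\Gamma$ is continuous, and
$\sup_t\|\eta_t\|_{-k}\le C\sup_t\|z_t\|_{-(k-1)}$.
\end{proposition}

\begin{proof}
\step1 By (R), \eqref{eq:dom} and Lemma \ref{le:spaces}(ii), the second term of
\eqref{eq:K} has $C^k_b$ norm at most $C\|\phi\|_{k+1}$. Lemma
\ref{le:spaces}(i) then gives $\|K_{t,m}\phi\|_k\le C\|\phi\|_{k+1}$, uniformly
in $(t,m)$. We claim that
\[
(t,m,\varrho)\mapsto K_{t,m}^*\varrho\quad\text{is continuous from }
[0,T]\times\cP^1\times\cH^{-k}\text{ to }\cH^{-(k+1)} .
\]
Given the uniform bound, it suffices to prove continuity in $(t,m)$ when
$\varrho=\delta_v$. In that case $K^*_{t,m}\delta_v$ is the right-hand side of
\eqref{eq:K} with $D\phi(x)$ replaced by $\delta_x'$. It is continuous by Lemma
\ref{le:spaces}(ii), \eqref{eq:dom} and dominated convergence.

\step2 For $\eta\in C([0,T];\cH^{-k})$, define
\[
h_s=L^*z_s+K^*_{s,m_s}\eta_s,\qquad
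F(m,z,\eta)_t=z_t+\int_0^tP_r^*h_{t-r}\,dr .
\]
By Step 1, $h$ belongs to $C([0,T];\cH^{-(k+1)})$ and depends continuously on
$(m,z,\eta)$. By Lemma \ref{le:spaces}(v),
$\|P_r^*\varrho\|_{-k}\le Cr^{-1/2}\|\varrho\|_{-(k+1)}$. Hence $F$ is a
continuous map with values in $C([0,T];\cH^{-k})$.

Equation \eqref{eq:linear} is equivalent to $\eta=F(m,z,\eta)$. Indeed, by
Lemma \ref{le:spaces}(iii), each of the two equations may be tested on the
$e_\ell$ alone. With $c_\ell=|\sigma^\top\ell|^2/2$, we have
$Le_\ell=-c_\ell e_\ell$ and $P_re_\ell=e^{-c_\ell r}e_\ell$. In terms of
$y_t=\la\eta_t-z_t,e_\ell\ra$, the two equations read
\[
y_t=\int_0^t\bigl(-c_\ell y_s+\la h_s,e_\ell\ra\bigr)ds
\qquad\text{and}\qquad
y_t=\int_0^te^{-c_\ell r}\la h_{t-r},e_\ell\ra\,dr ,
\]
and these are equivalent by variation of constants.

\step3 For the norm $\|\eta\|_\gamma=\sup_te^{-\gamma t}\|\eta_t\|_{-k}$, the
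Lipschitz constant of $F(m,z,\cdot)$ is at most
$C\int_0^\infty r^{-1/2}e^{-\gamma r}dr$. Choose $\gamma$, independently of
$(m,z)$, so that this is at most $1/2$. There is then a unique fixed point
$\eta=\Gamma(m,z)$, and
\[
\|\eta\|_\gamma\le2\|F(m,z,0)\|_\gamma,\qquad
\|\Gamma(m',z')-\eta\|_\gamma\le2\|F(m',z',\eta)-F(m,z,\eta)\|_\gamma .
\]
The first inequality gives the stated bound, and the second gives continuity.
\end{proof}

\subsection{Fluctuations without common noise}

\begin{proposition}\label{pr:clt}
The process $\eta^n=\sqrt n(m^n-\nu)$ converges in law in $C([0,T];\cH^{-k})$
to $\Gamma(\nu,z)$. Here $z$ is a continuous centered Gaussian process in
$\cH^{-(k-1)}$ such that $\E\sup_t\|z_t\|^2_{-(k-1)}\le C$ and
\begin{equation}\label{eq:covz}
\E[z_t(\phi)z_s(\psi)]=\la\mu_0,\phi\psi\ra-\la\mu_0,\phi\ra\la\mu_0,\psi\ra
+\int_0^{s\wedge t}\la\nu_r,\Sigma D\phi\cdot D\psi\ra\,dr .
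\end{equation}
\end{proposition}

\begin{proof}
\step1 Since $k-1\ge\lambda+1$, Lemma \ref{le:spaces}(ii) and \eqref{eq:dom}
show that
\[
z^n_t=\frac1{\sqrt n}\sum_{i=1}^n
\Bigl(\delta_{X^i_0}-\mu_0+\int_0^t\delta'_{Y^i_s}\cdot\sigma\,dB^i_s\Bigr)
\]
is a continuous square-integrable martingale in $\cH^{-(k-1)}$. For
$\phi\in C_c^\infty$, apply It\^o's formula to $\la m^n_t,\phi\ra$, subtract
the corresponding formula for $\la\nu_t,\phi\ra$, and use \eqref{eq:exact}.
The result is \eqref{eq:linear} for $(\eta^n,m^n,z^n)$. Taking $\phi$ in a
countable dense subset of $\cH^{k+2}$, we conclude that almost surely
\[
\eta^n=\Gamma(m^n,z^n).
\]
By the continuous mapping theorem, it remains to show that $m^n\to\nu$ in
probability and that $z^n\to z$ in law.

\step2 We use the synchronous coupling of \cite{Sz}. Let
$\rho_n=\sup_t\cW_1(m^n_{\widehat{\bm Y}_t},\nu_t)$. The paths $\hY^i$ are
i.i.d.\ and have an integrable supremum norm, so their empirical measure
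converges almost surely in the $1$-Wasserstein distance on path space. Hence
$\rho_n\to0$ almost surely. Put $\Delta_t=\max_{i\le n}|Y^i_t-\hY^i_t|$. Then
\[
\cW_1(m^n_t,\nu_t)\le\Delta_t+\rho_n,\qquad
\Delta_t\le C\int_0^t(\Delta_s+\rho_n)\,ds .
\]
By Gronwall's inequality, $\sup_t\Delta_t\to0$ and $m^n\to\nu$ in
$C([0,T];\cP^1)$, almost surely.

Define $\widehat z^n$ as $z^n$, with $\hY^i$ in place of $Y^i$. Doob's
inequality, exchangeability and dominated convergence, justified by
\eqref{eq:dom}, give
\[
\E\sup_t\|z^n_t-\widehat z^n_t\|^2_{-(k-1)}
\le C\,\E\int_0^T\|\delta'_{Y^1_s}-\delta'_{\hY^1_s}\|^2_{-(k-1)}\,ds\longrightarrow0 .
\]

\step3 We have $\widehat z^n=n^{-1/2}\sum_{i\le n}\chi^i$, where the $\chi^i$
are i.i.d.\ centered continuous martingales with covariance \eqref{eq:covz} and
$\E\|\chi^1_T\|^2_{-(k-1)}\le C$. The classical CLT gives the convergence of
the finite-dimensional distributions of
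$(t,\phi)\mapsto\la\widehat z^n_t,\phi\ra$.

Let $(\phi_j)\subset C_c^\infty$ be an orthonormal basis of $\cH^{k-1}$. For
fixed $j$, the martingale $\la\widehat z^n,\phi_j\ra$ has bounded initial
variance, and its bracket is Lipschitz in time with constant
$\|\sigma^\top D\phi_j\|_\infty^2$. These real processes are therefore tight,
by the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion.
Moreover, by Doob's inequality,
\[
\sup_n\E\sup_t\sum_{j>N}\la\widehat z^n_t,\phi_j\ra^2
\le4\sum_{j>N}\E\la\chi^1_T,\phi_j\ra^2\longrightarrow0\qquad(N\to\infty).
\]
Thus $\widehat z^n$ is tight in $C([0,T];\cH^{-(k-1)})$, and converges in law
to a centered Gaussian process $z$ with covariance \eqref{eq:covz}. The same
inequality with $N=0$ and Fatou's lemma give the moment bound.
\end{proof}

\subsection{Restoring the common noise: proof of Theorem \ref{th:main}}
\leavevmode

\step1 \textit{Freezing $W$.} By Assumptions A and C and the chain rule
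\[
\dm\tb(t,x,m,v)=\dm\hb(x,m,D_xU,v)+D_y\hb(x,m,D_xU)\,\dm{D_xU}(t,x,m,v),
\]
the function $\tb$ satisfies (R). For every $\omega\in C([0,T];\R^{d_0})$, so
does
\[
\beta^\omega(t,x,m)=\tb(t,x+\sigma_0\omega_t,\tau_{\sigma_0\omega_t}m),
\]
with bounds that do not depend on $\omega$. Write $\nu^\omega$, $K^\omega$ and
$\Gamma^\omega$ for the objects associated with $\beta=\beta^\omega$.

The initial states and the $B^i$ are independent of $W$. So, given $W=\omega$,
the processes $\overline X^i-\sigma_0\omega$ solve \eqref{eq:Y}, and
$\cX-\sigma_0\omega$ solves \eqref{eq:Yhat}, with $\beta=\beta^\omega$.
Consequently
\begin{equation}\label{eq:shift}
\mu_t=\tau_{\sigma_0W_t}\nu^W_t,\qquad
\overline S^n_t:=\sqrt n(m^n_{\overline{\bm X}_t}-\mu_t)=\tau_{\sigma_0W_t}\eta^n_t,
\end{equation}
where, given $W=\omega$, the process $\eta^n$ is that of Proposition
\ref{pr:clt} for $\beta^\omega$. Set
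$\cA^\circ_t=\cA_t-\frac12\Tr[\Sigma_0D^2]$. Comparing its definition with
\eqref{eq:K}, we see that
\begin{equation}\label{eq:conj}
\cA_t^\circ\bigl[\phi(\cdot-\sigma_0W_t)\bigr]
=\bigl[(L+K^W_{t,\nu^W_t})\phi\bigr](\cdot-\sigma_0W_t).
\end{equation}
In particular, $\cA_t:\cH^{k+2}\to\cH^k$ is almost surely bounded, uniformly in
$t$.

\step2 \textit{Translating the Gaussian noise.} Let $\mathbb G$ be the
filtration generated by $(\theta_0,W,\xi)$. Given $W$, the process $\xi$ has
independent centered increments and is independent of $\theta_0$, and the law
of $(\theta_0,\xi_{\cdot\wedge t})$ depends only on $W_{\cdot\wedge t}$. Hence
$W$ is a $\mathbb G$-Wiener process, and $\xi(\phi)$ and $W\xi(\phi)$ are
$\mathbb G$-martingales. In particular $[W,\xi(\phi)]=0$. With $(\phi_j)$ as
above, Doob's inequality and Parseval's identity give
\begin{equation}\label{eq:trace}
\sum_j\E\Bigl[\theta_0(\phi_j)^2+\sup_t\xi_t(\phi_j)^2\Bigr]
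\le\E\|\delta_{X^1_0}\|^2_{-(k-1)}+C\int_0^T\E\|\delta'_{\cX_t}\|^2_{-(k-1)}\,dt<\infty .
\end{equation}
So $\theta_0$ lies in $\cH^{-(k-1)}$, and $\xi$ is a continuous
square-integrable martingale in that space. The operators
$\tau_{-\sigma_0W_s}$ are adapted, locally bounded and strongly continuous, so
the Hilbert space stochastic integral \cite{Me}
\[
z_t=\theta_0+\int_0^t\tau_{-\sigma_0W_s}\,d\xi_s
\]
defines a continuous adapted process in $\cH^{-(k-1)}$. Given $W$, its
integrand is deterministic. By \eqref{eq:theta}, \eqref{eq:xi} and
\eqref{eq:shift}, $z$ is therefore conditionally centered Gaussian, with
covariance \eqref{eq:covz} for $\nu=\nu^W$.

\step3 \textit{Translating the equation.} Let $S$ be a continuous
$\mathbb G$-adapted process in $\cH^{-k}$, and put
$\eta_t=\tau_{-\sigma_0W_t}S_t$. We claim that $S$ solves \eqref{eq:spde} if
and only if $\eta=\Gamma^W(\nu^W,z)$ almost surely.

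Each term of \eqref{eq:spde} and \eqref{eq:linear} is continuous in probability
with respect to $\phi\in\cH^{k+2}$, uniformly in $t$. By Lemma
\ref{le:spaces}(iii) and separability, it suffices to test both equations on
countably many $e_\ell$. Fix $\ell$, and write $\varsigma=\sigma_0^\top\ell$,
$\cE_t=e^{-\mathrm i\varsigma\cdot W_t}$ and $y_t=\la S_t,e_\ell\ra$. Then
$\la\eta_t,e_\ell\ra=\cE_ty_t$ and $dz_t(e_\ell)=\cE_t\,d\xi_t(e_\ell)$. Using
\eqref{eq:conj}, equations \eqref{eq:spde} and \eqref{eq:linear} become,
respectively,
\begin{align*}
dy_t&=\la S_t,\cA_t^\circ e_\ell\ra\,dt+d\xi_t(e_\ell)
+y_t\bigl(\mathrm i\varsigma\cdot dW_t-\tfrac12|\varsigma|^2dt\bigr),\\
d(\cE_ty_t)&=\cE_t\bigl(\la S_t,\cA_t^\circ e_\ell\ra\,dt+d\xi_t(e_\ell)\bigr),
\end{align*}
both with $y_0=\theta_0(e_\ell)$. Since
$d\cE^{\mp1}_t=\cE^{\mp1}_t(\pm\mathrm i\varsigma\cdot dW_t-\frac12|\varsigma|^2dt)$
and $[W,\xi(e_\ell)]=0$, It\^o's product rule turns each of these equations
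into the other. This proves the claim.

\step4 \textit{Existence and uniqueness.} Define
\[
S_t=\tau_{\sigma_0W_t}\Gamma^W(\nu^W,z)_t .
\]
The Picard iterates in Proposition \ref{pr:linear} are $\mathbb G$-adapted, so
$S$ is too, and $S$ is a solution by Step 3. The bounds in Lemma
\ref{le:spaces}(i) and in Propositions \ref{pr:linear} and \ref{pr:clt} are
uniform in $\omega$, and they give
$\E\sup_t\|S_t\|_{-k}^2\le C\,\E(1+\sup_t|W_t|)^{2\lambda}<\infty$.

Let $S'$ be any solution, relative to a filtration $\mathbb G'$. By
\eqref{eq:spde}, $\theta_0$ and $\xi$ are $\mathbb G'$-adapted, so $\mathbb G'$
contains $\mathbb G$. Thus $S'-S$ is a $\mathbb G'$-adapted solution of
\eqref{eq:spde} with $\theta_0=0$ and $\xi=0$. The computation of Step 3
applies to it, and shows that its translate is $\Gamma^W(\nu^W,0)=0$. This
proves (i).

\step5 \textit{Convergence.} For fixed $\omega$, the map
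$\eta\mapsto(\tau_{\sigma_0\omega_t}\eta_t)_{t\le T}$ is continuous on
$C([0,T];\cH^{-k})$, by Lemma \ref{le:spaces}(iv). Proposition \ref{pr:clt},
\eqref{eq:shift} and Step 2 therefore show that, for almost every $\omega$,
\[
\Law(\overline S^n\,|\,W=\omega)\longrightarrow\Law(S\,|\,W=\omega)
\quad\text{weakly}.
\]
By dominated convergence, $(W,\overline S^n)\to(W,S)$ in law. Finally, $\mu$ is
a function of $W$, so $(W,S^n)$ and $(W,\overline S^n)$ are the images of
$(W,\bm X)$ and $(W,\overline{\bm X})$ under the same measurable map. Corollary
\ref{co:tv} now gives (ii). \qed

\appendix
\section{Derivatives along empirical measures}\label{ap:der}

Suppose that $D_mV$ exists and is continuous. Moving $y_j$ to $y_j+h$ changes
$m^n_{\bm y}$ by $(\delta_{y_j+h}-\delta_{y_j})/n$. By \eqref{eq:flat}, it
changes $V(m^n_{\bm y})$ by
\[
\frac1n\int_0^1\!\!\int_0^1D_mV(m_r,y_j+sh)\cdot h\,ds\,dr,
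\qquad\text{where }\cW_1(m_r,m^n_{\bm y})\le|h|/n .
\]
Hence $D_{y_j}[V(m^n_{\bm y})]=\frac1nD_mV(m^n_{\bm y},y_j)$.

\begin{proof}[Proof of Lemma \ref{le:almost}]
Let $G(t,x,\bm y)=U(t,x,m^n_{\bm y})$. Apply the formula above to $U$ and to
$D_mU$, suppressing the arguments $(t,x,m^n_{\bm y})$:
\begin{gather*}
D_{y_j}G=\tfrac1nD_mU(y_j),\qquad D_xD_{y_j}G=\tfrac1nD_xD_mU(y_j),\\
D_{y_{j'}}D_{y_j}G=\tfrac1n\mathbf 1_{\{j=j'\}}D_vD_mU(y_j)
+\tfrac1{n^2}D_m^2U(y_j,y_{j'}).
\end{gather*}
These functions are continuous, as are $\partial_tG$, $D_xG$ and $D_x^2G$. By
Schwarz's theorem, $G$ is $C^{1,2}$, and so is $u^i(t,\bm x)=G(t,x_i,\bm x)$.
The first estimate follows from
$D_{x_j}u^i=\mathbf 1_{\{i=j\}}q_i+\frac1nD_mU(x_j)$. Next,
\begin{align*}
\sum_j\Tr[\Sigma D^2_{x_j,x_j}u^i]
&=\Tr\Bigl[\Sigma\Bigl(D_x^2G+2D_xD_{y_i}G+\sum_jD_{y_j}D_{y_j}G\Bigr)\Bigr],\\
\sum_{j,j'}\Tr[\Sigma_0D^2_{x_j,x_{j'}}u^i]
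&=\Tr\Bigl[\Sigma_0\Bigl(D_x^2G+2\sum_jD_xD_{y_j}G+\sum_{j,j'}D_{y_{j'}}D_{y_j}G\Bigr)\Bigr].
\end{align*}
Insert these expressions in $\cL^{\bm q}u^i$, and subtract \eqref{eq:master}
evaluated at $(t,x_i,m^n_{\bm x})$. Only two terms remain:
\[
\cL^{\bm q}u^i+\hf(x_i,m^n_{\bm x},q_i)
=\frac1n\Tr[\Sigma D_xD_mU(x_i)]+\frac1{2n^2}\sum_j\Tr[\Sigma D_m^2U(x_j,x_j)].
\]
By Assumption A(5), the right-hand side is at most $C/n$ in absolute value.
\end{proof}

\end{document}
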